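\documentclass[11pt]{amsart}

\usepackage{amsfonts,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{xtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\mS}{\mathcal{S}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Asymptotic lattice path enumeration by forgetting signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of the asymptotic formula of Melczer and
Mishna for walks in an orthant whose unit steps are symmetric over every axis.
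Once it is known which coordinates move at each step, the coordinates are
independent one-dimensional walks. The proportion of walks that stay in the
orthant is therefore the average of a product of normalized central binomial
coefficients, and the formula follows on replacing $d$ binomial random variables
by their means. The proof gives the optimal relative error $O(1/n)$ and allows
symmetric weights. The same argument yields a closed form for the leading
asymptotics of excursions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Walks confined to an orthant are usually hard to count, because a single step
can affect several of the constraints at once. Melczer and Mishna~\cite{MeMi16}
showed that when the steps are short and symmetric over every axis, the
asymptotics nevertheless follow one simple formula in all dimensions. Their proof
uses the kernel method~\cite{BoMi10} to write the generating function as the
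diagonal of a rational function. It then finds the minimal critical points of
the singular variety and applies the theory of Pemantle and Wilson~\cite{PeWi02}.
Later work along these lines has covered weighted steps~\cite{Melc17,MiSi20} and
models lacking one of the symmetries~\cite{MeWi19,KrMe24}.

There are other routes to the formula. The reflection principle of Gessel and
Zeilberger~\cite{GeZe92} can replace the kernel method, and expresses the number
of walks as an integral over a $d$-dimensional torus. One must then locate the
points of the torus where the step polynomial has maximal modulus, of which there
may be as many as $2^d$, and carry out a saddle-point analysis at each.
(See~\cite[Section 2.1]{KrMe24} for a worked case of this analysis.) The leading
order can also be reached through the general theory of Denisov and
Wachtel~\cite{DeWa15}, which rests on a coupling with Brownian motion.

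Here we use the symmetry to separate the coordinates before doing any analysis.
Erase the signs from the steps of a walk, keeping only the record of which
coordinates moved when. The signs can be restored arbitrarily, and each of the
$d$ constraints involves the signs of only one coordinate. What remains is the
one-dimensional ballot problem, solved $d$ times. The proof needs no generating
functions or integrals, and periodic step sets need no separate treatment. Its
analytic inputs are Stirling's formula, Taylor's theorem and Markov's inequality.

The ingredients are classical. Splitting a walk according to the coordinate that
moves is the familiar shuffle argument for the simple walk, and the closest
relative of our decomposition in the literature on orthants is the Hadamard
decomposition of Bostan, Bousquet-M\'elou, Kauers and
Melczer~\cite[Section 5]{BoBoKaMe16}. Conditioning on absolute values is standard
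for sign-invariant random variables~\cite[Remark 2.3]{BeBe23}, and the case $d=1$
of the average in Equation~\eqref{eq:avg} below appears as an optimal bound on
persistence probabilities in the work of I\v{l}kovi\v{c} and
Yan~\cite[Corollary 1.7]{IlYa26}. We estimate this average as one estimates the
error of a Bernstein polynomial. We are not aware of an earlier proof of the
general formula that combines these ideas.

\subsection{Highly symmetric walks}
Fix $d\geq1$ and a set of steps
$\mS\subseteq\{-1,0,1\}^d\setminus\{\mathbf{0}\}$, and write $s^{(k)}$ for the
number of steps whose $k$th coordinate is $1$. Following~\cite{MeMi16}, we call
$\mS$ \emph{highly symmetric} if changing the sign of any one coordinate of a
step always gives another step of $\mS$. We assume throughout that $s^{(k)}\geq1$
for every $k$. The proportion of steps that move coordinate $k$ is then
\[ p_k=\frac{2s^{(k)}}{|\mS|}\in(0,1]. \]
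A \emph{walk} of length $n$ starts at the origin and takes $n$ steps from $\mS$.
Let $s_n$ count the walks that stay in $\mathbb{N}^d=\mathbb{Z}_{\geq0}^d$, and
let $e_n$ count the \emph{excursions}, which in addition end at the origin.
Constants implied by $O(\cdot)$ depend only on $\mS$.

\subsection{Main results}
The first result is proved below as Theorem~\ref{thm:asm}.

\begin{xtheorem}
If $\mS$ is highly symmetric and every $s^{(k)}$ is positive, then
\[
s_n=\frac{|\mS|^{d/2}}{\pi^{d/2}\sqrt{s^{(1)}\cdots s^{(d)}}}
\cdot\frac{|\mS|^n}{n^{d/2}}\cdot\left(1+O\left(\frac1n\right)\right).
\]
\end{xtheorem}

This contains the main theorem of Melczer and Mishna~\cite[Theorem 3.4]{MeMi16},
which is stated with relative error $O(n^{-1/2})$. The sharper error term is also
known, and is recorded in~\cite[Theorem 1]{KrMe24}.

\begin{example}
A simple walk of length $m$ on $\mathbb{Z}$ stays non-negative with probability
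about $\sqrt{2/(\pi m)}$. The theorem can be written
\[ \frac{s_n}{|\mS|^n}\sim\prod_{k=1}^d\sqrt{\frac{2}{\pi np_k}}, \]
so the coordinates behave like independent simple walks of lengths
$np_1,\dots,np_d$. Our proof makes this reading exact.
Table~\ref{tab:models} lists the four planar cases.
\end{example}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2.1}
\begin{tabular}{|c|c|c|c|}
\hline
$\mS$ & $(p_1,p_2)$ & $s_n\sim$ & $e_n\sim$ ($n$ even)\\ \hline
$(\pm1,0),(0,\pm1)$ & $(\frac12,\frac12)$ &
$\dfrac4\pi\cdot\dfrac{4^n}{n}$ & $\dfrac{32}\pi\cdot\dfrac{4^n}{n^3}$\\
$(\pm1,\pm1)$ & $(1,1)$ &
$\dfrac2\pi\cdot\dfrac{4^n}{n}$ & $\dfrac{8}\pi\cdot\dfrac{4^n}{n^3}$\\
$(0,\pm1),(\pm1,\pm1)$ & $(\frac23,1)$ &
$\dfrac{\sqrt6}\pi\cdot\dfrac{6^n}{n}$ &
$\dfrac{3\sqrt6}\pi\cdot\dfrac{6^n}{n^3}$\\
all eight steps & $(\frac34,\frac34)$ &
$\dfrac8{3\pi}\cdot\dfrac{8^n}{n}$ &
$\dfrac{128}{27\pi}\cdot\dfrac{8^n}{n^3}$\\[2mm]
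\hline
\end{tabular}\\[2mm]
\caption{Walks and excursions in the quarter plane.}
\label{tab:models}
\end{table}

Melczer and Mishna also prove that $e_n=O(|\mS|^nn^{-3d/2})$. We recover this
bound from a more precise statement, Theorem~\ref{thm:exc}, in which
$S(\bz)=\sum_{\bi\in\mS}z_1^{i_1}\cdots z_d^{i_d}$ is the characteristic
polynomial of the model.

\begin{xtheorem}
Under the same hypotheses,
\[
e_n=\frac{|\mS|^{3d/2}}{2^d\pi^{d/2}\left(s^{(1)}\cdots s^{(d)}\right)^{3/2}}
\cdot\frac{1}{n^{3d/2}}\sum_{\bw\in\{\pm1\}^d}S(\bw)^n
+O\left(\frac{|\mS|^n}{n^{(3d+1)/2}}\right).
\]
\end{xtheorem}

\subsection{Organization of the paper}
Section~\ref{sec:exact} expresses $s_n$ as an average, and
Section~\ref{sec:asm} estimates that average. Together they form the complete
proof of the main theorem. Section~\ref{sec:examples} gives two examples,
Section~\ref{sec:exc} treats excursions, and Section~\ref{sec:conc} discusses the
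scope of the method.

\section{Deriving an exact expression for the number of walks}
\label{sec:exact}

\subsection{Walks on a half-line}
A \emph{ballot sequence} is a sequence of entries $\pm1$ with no negative partial
sum. We recall how to count these, with the classical reflection proof
(see~\cite[Chapter III]{Fell68}).

\begin{lemma}\label{lem:ballot}
For $0\leq j\leq m/2$ there are $\binom mj-\binom m{j-1}$ ballot sequences of
length $m$ with $j$ negative entries. In total there are
$\binom{m}{\lfloor m/2\rfloor}$ ballot sequences of length $m$.
\end{lemma}

\begin{proof}
Given a non-ballot sequence with $j$ negative entries, negate its shortest
prefix of sum $-1$. The result has $j-1$ negative entries. Conversely, any
sequence with $j-1$ negative entries has positive sum, so it has a shortest
prefix of sum $1$, and negating that prefix inverts the map. This proves the
first claim, and the sum over $j$ telescopes to give the second.
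\end{proof}

Write $u(m)=2^{-m}\binom{m}{\lfloor m/2\rfloor}\leq1$ for the proportion of sign
sequences of length $m$ that are ballot sequences. Stirling's formula gives, for
$m\geq1$ of either parity,
\begin{equation}\label{eq:stirling}
u(m)=\sqrt{\frac{2}{\pi m}}\left(1+O\left(\frac1m\right)\right).
\end{equation}

\subsection{Forgetting signs}
Choose one of the $|\mS|^n$ walks of length $n$ uniformly at random, and let
$N_k$ be the number of its steps that move coordinate $k$. The steps are
independent, so $N_k$ is binomial with parameters $n$ and $p_k$. The variables
$N_1,\dots,N_d$ may depend on one another, but this will not matter.

\begin{prop}\label{prop:avg}
For every $n\geq0$,
\begin{equation}\label{eq:avg}
\frac{s_n}{|\mS|^n}=\E\big[u(N_1)\cdots u(N_d)\big].
\end{equation}
\end{prop}

\begin{proof}
Write the steps of the walk as the rows of an $n\times d$ matrix, and call the
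matrix of absolute values its \emph{pattern}. Column $k$ of the pattern contains
$N_k$ ones. Since $\mS$ is highly symmetric, the walks with this pattern are
obtained by giving arbitrary signs to these $N_1+\cdots+N_d$ ones. Such a walk
stays in $\mathbb{N}^d$ exactly when the non-zero entries of each column form a
ballot sequence. The signs in different columns are chosen independently, so this
holds for a proportion $u(N_1)\cdots u(N_d)$ of the walks with the given pattern.
Now average over the pattern.
\end{proof}

\section{Asymptotic analysis}
\label{sec:asm}

It remains to show that each $N_k$ in Equation~\eqref{eq:avg} can be replaced by
its mean $np_k$.

\subsection{Concentration}
For $n\geq1$ define the relative deviations $X_k=N_k/(np_k)-1$. The range, mean
and variance of the binomial distribution give
\begin{equation}\label{eq:moments}
|X_k|\leq\frac1{p_k},\qquad \E X_k=0,\qquad \E X_k^2\leq\frac1{np_k}.
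\end{equation}
Let $B$ be the event that $N_k<np_k/2$ for at least one $k$. The usual Chernoff
argument shows that $B$ is exponentially unlikely: by Markov's inequality applied
to each $2^{-N_k}$,
\begin{equation}\label{eq:tail}
\Prob(B)\leq\sum_{k=1}^d2^{np_k/2}\,\E\big[2^{-N_k}\big]
=\sum_{k=1}^d2^{np_k/2}\left(1-\frac{p_k}2\right)^n
\leq\sum_{k=1}^d\left(\frac2e\right)^{np_k/2}.
\end{equation}

\subsection{Asymptotic results}

\begin{theorem}\label{thm:asm}
If $\mS$ is highly symmetric and every $s^{(k)}$ is positive, then
\[
s_n=\frac{|\mS|^{d/2}}{\pi^{d/2}\sqrt{s^{(1)}\cdots s^{(d)}}}
\cdot\frac{|\mS|^n}{n^{d/2}}\cdot\left(1+O\left(\frac1n\right)\right).
\]
\end{theorem}

\begin{proof}
Set
\[
M_n=\prod_{k=1}^d\sqrt{\frac{2}{\pi np_k}}
=\prod_{k=1}^d\sqrt{\frac{|\mS|}{\pi ns^{(k)}}}
\qquad\text{and}\qquad
R=\frac{u(N_1)\cdots u(N_d)}{M_n}-1+\frac12\sum_{k=1}^dX_k.
\]
As $\E X_k=0$, Proposition~\ref{prop:avg} says that
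$s_n=|\mS|^nM_n(1+\E R)$. We must show that $\E R=O(1/n)$.

On $B$ we have $R=O(n^{d/2})$, because $u\leq1$ and the $X_k$ are bounded.

Outside $B$ we have $N_k=np_k(1+X_k)\geq np_k/2$ for all $k$, so
Equation~\eqref{eq:stirling} gives
\[
\frac{u(N_1)\cdots u(N_d)}{M_n}=\phi(\bX)\big(1+O(1/n)\big),
\qquad\text{where}\quad \phi(\bx)=\prod_{k=1}^d(1+x_k)^{-1/2}.
\]
Here $\bX=(X_1,\dots,X_d)$ lies in the fixed box $\prod_k[-1/2,1/p_k]$. On this
box $\phi$ is smooth and bounded, and Taylor's theorem gives
$\phi(\bx)=1-\frac12\sum_kx_k+O\left(\sum_kx_k^2\right)$. Thus
$R=O\left(1/n+\sum_kX_k^2\right)$ outside $B$.

Combining the two cases with \eqref{eq:moments} and \eqref{eq:tail},
\[
\E|R|=O\left(n^{d/2}\,\Prob(B)+\frac1n+\sum_{k=1}^d\E X_k^2\right)
=O\left(\frac1n\right).\qedhere
\]
\end{proof}

\begin{remark}
Suppose the steps carry positive weights that are invariant under sign changes,
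and a walk is weighted by the product of the weights of its steps. Choose each
step with probability proportional to its weight. Walks with the same pattern
are still equally likely, and $N_k$ is still binomial. The proof therefore applies
unchanged when $s_n$, $|\mS|$ and $s^{(k)}$ are read as total weights, and gives
the weighted form of the theorem~\cite[Chapter 7]{Melc17}.
\end{remark}

\section{Examples}
\label{sec:examples}
Our first example shows Proposition~\ref{prop:avg} as an explicit sum, and the
second shows that the error term of Theorem~\ref{thm:asm} is optimal.

\begin{example}
Let $\mS=\{(0,\pm1),(\pm1,\pm1)\}$. Each row of a pattern is $(0,1)$ or $(1,1)$,
so $N_2=n$ and there are $\binom nm$ patterns with $N_1=m$. Hence
\[
s_n=\binom{n}{\lfloor n/2\rfloor}\sum_{m=0}^n\binom nm\binom{m}{\lfloor m/2\rfloor},
\]
which begins $1,2,10,39$. The sum is concentrated near $m=2n/3$, and
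$s_n\sim6^n\,u(n)\,u(\lfloor2n/3\rfloor)\sim\frac{\sqrt6}{\pi}\cdot\frac{6^n}{n}$.
\end{example}

\begin{example}
Let $\mS=\{\pm1\}^d$. There is only one pattern, and $s_n=2^{dn}u(n)^d$. For even
$n$, one more term of Stirling's formula gives
\[
s_n=2^{dn}\left(\frac2{\pi n}\right)^{d/2}
\left(1-\frac d{4n}+O\left(\frac1{n^2}\right)\right).
\]
In no dimension, then, can the $O(1/n)$ in Theorem~\ref{thm:asm} be replaced by
$o(1/n)$ for all models.
\end{example}

\section{Excursions}
\label{sec:exc}
A walk is an excursion exactly when the non-zero entries of each column form a
ballot sequence of sum zero. Let $v(m)\leq1$ be the proportion of sign sequences
of length $m$ with this property. Then $v(m)=0$ for odd $m$. For even $m\geq2$,
Lemma~\ref{lem:ballot} with $j=m/2$ and Equation~\eqref{eq:stirling} give
\begin{equation}\label{eq:catalan}
v(m)=\frac{u(m)}{m/2+1}
=\sqrt{\frac{8}{\pi m^3}}\left(1+O\left(\frac1m\right)\right).
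\end{equation}
The proof of Proposition~\ref{prop:avg} now shows that
$e_n/|\mS|^n=\E[v(N_1)\cdots v(N_d)]$. The only new feature is parity.

\begin{theorem}\label{thm:exc}
If $\mS$ is highly symmetric and every $s^{(k)}$ is positive, then
\[
e_n=\frac{|\mS|^{3d/2}}{2^d\pi^{d/2}\left(s^{(1)}\cdots s^{(d)}\right)^{3/2}}
\cdot\frac{1}{n^{3d/2}}\sum_{\bw\in\{\pm1\}^d}S(\bw)^n
+O\left(\frac{|\mS|^n}{n^{(3d+1)/2}}\right).
\]
In particular, $e_n=O(|\mS|^nn^{-3d/2})$.
\end{theorem}

\begin{proof}
Let $A$ be the event that every $N_k$ is even, and set
\[
M_n'=\prod_{k=1}^d\sqrt{\frac{8}{\pi(np_k)^3}}
=\prod_{k=1}^d\frac1{\sqrt\pi}\left(\frac{|\mS|}{ns^{(k)}}\right)^{3/2}
\qquad\text{and}\qquad
R'=\frac{v(N_1)\cdots v(N_d)}{M_n'}-\mathbf{1}_A.
\]
On $B$ we have $R'=O(n^{3d/2})$. Outside $B$, Equation~\eqref{eq:catalan} gives
\[
R'=\mathbf{1}_A\cdot\Big(\phi(\bX)^3\big(1+O(1/n)\big)-1\Big)
=O\Big(1/n+\sum_k|X_k|\Big).
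\]
Since $\E|X_k|\leq(\E X_k^2)^{1/2}=O(n^{-1/2})$, it follows from \eqref{eq:tail}
that $\E|R'|=O(n^{-1/2})$. Therefore
\[ e_n=|\mS|^nM_n'\left(\Prob(A)+O(n^{-1/2})\right). \]
Finally, $w^{|i|}=w^i$ when $w=\pm1$, so the independence of the steps gives
\[
\Prob(A)=\E\prod_{k=1}^d\frac{1+(-1)^{N_k}}2
=2^{-d}\sum_{\bw\in\{\pm1\}^d}\E\big[w_1^{N_1}\cdots w_d^{N_d}\big]
=2^{-d}\sum_{\bw\in\{\pm1\}^d}\left(\frac{S(\bw)}{|\mS|}\right)^n.\qedhere
\]
\end{proof}

For even $n$ the sum in Theorem~\ref{thm:exc} is at least $|\mS|^n$, so the bound
of Melczer and Mishna has the correct order (compare~\cite[Section 3]{MiSi20}).

\begin{example}
For $\mS=\{(0,\pm1),(\pm1,\pm1)\}$, the values of $S$ on $\{\pm1\}^2$ are $\pm6$
and $\pm2$. Thus
\[
e_n=\frac{3\sqrt6}{2\pi}\cdot\frac{6^n+(-6)^n}{n^3}
+O\left(\frac{6^n}{n^{7/2}}\right),
\]
whose main term agrees with the one computed for this model in~\cite{MeMi16}.
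\end{example}

\section{Conclusion}
\label{sec:conc}
The proof accounts for each feature of the formula. The exponent $-d/2$ collects
a factor $n^{-1/2}$ from each of $d$ ballot problems. The constant depends only on
the numbers $s^{(k)}$, because only the means of the $N_k$ survive to first order.
No periodicity appears in the leading term of $s_n$, because
Equation~\eqref{eq:stirling} is the same for even and odd $m$. For excursions
parity does matter, and it enters only through the probability that all $N_k$ are
even.

The diagonal expression of~\cite{MeMi16} gives information that we have not
pursued, such as D-finiteness and a procedure for computing lower order terms. It
also extends to models that are symmetric over all but one
axis~\cite{MeWi19,KrMe24}. For those models the signs in the symmetric coordinates
can still be forgotten, but the last coordinate is no longer a simple walk given
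the pattern. It would be interesting to know whether their asymptotics have an
equally short derivation.

\begin{thebibliography}{99}

\bibitem{BeBe23}
Q.~Berger and L.~B\'ethencourt.
An application of Sparre Andersen's fluctuation theorem for exchangeable and
sign-invariant random variables. arXiv:2304.09031, 2023.

\bibitem{BoBoKaMe16}
A.~Bostan, M.~Bousquet-M\'elou, M.~Kauers, and S.~Melczer.
On 3-dimensional lattice walks confined to the positive octant.
\emph{Ann. Comb.}, 20:661--704, 2016. arXiv:1409.3669.

\bibitem{BoMi10}
M.~Bousquet-M\'elou and M.~Mishna.
Walks with small steps in the quarter plane.
\emph{Contemp. Math.}, 520:1--39, 2010.

\bibitem{DeWa15}
D.~Denisov and V.~Wachtel.
Random walks in cones. \emph{Ann. Probab.}, 43:992--1044, 2015.

\bibitem{Fell68}
W.~Feller.
\emph{An Introduction to Probability Theory and Its Applications}, volume~I.
Wiley, third edition, 1968.

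\bibitem{GeZe92}
I.~M. Gessel and D.~Zeilberger.
Random walk in a Weyl chamber.
\emph{Proc. Amer. Math. Soc.}, 115:27--31, 1992.

\bibitem{IlYa26}
D.~I\v{l}kovi\v{c} and J.~Yan.
Extremal persistence probabilities of exchangeable sign-invariant random
variables. arXiv:2609.05586, 2026.

\bibitem{KrMe24}
A.~Kroitor and S.~Melczer.
Completing the asymptotic classification of mostly symmetric short step walks in
an orthant. arXiv:2401.00837, 2024.

\bibitem{Melc17}
S.~Melczer.
\emph{Analytic Combinatorics in Several Variables: Effective Asymptotics and
Lattice Path Enumeration}. PhD thesis, University of Waterloo and ENS Lyon, 2017.
arXiv:1709.05051.

\bibitem{MeMi16}
S.~Melczer and M.~Mishna.
Asymptotic lattice path enumeration using diagonals.
\emph{Algorithmica}, 75:782--811, 2016. arXiv:1402.1230.

\bibitem{MeWi19}
S.~Melczer and M.~C. Wilson.
Higher dimensional lattice walks: connecting combinatorial and analytic behavior.
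\emph{SIAM J. Discrete Math.}, 33:2140--2174, 2019. arXiv:1810.06170.

\bibitem{MiSi20}
M.~Mishna and S.~Simon.
The asymptotics of reflectable weighted walks in arbitrary dimension.
\emph{Adv. in Appl. Math.}, 118, 2020. arXiv:1907.10184.

\bibitem{PeWi02}
R.~Pemantle and M.~C. Wilson.
Asymptotics of multivariate sequences I: smooth points of the singular variety.
\emph{J. Combin. Theory Ser. A}, 97:129--161, 2002.

\end{thebibliography}

\end{document}
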